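\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\proof}{{\noindent\bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Short Proof of the $\Omega(n\log D)$ Lower Bound\\
for Broadcast in Unknown Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an {\em unknown} radio network, the nodes must spread a message without
being told the topology. Clementi, Monti and Silvestri proved that a
deterministic protocol needs $\Omega(n\log D)$ time-slots to do so on directed
networks with $n$ nodes and maximum eccentricity $D$. For in-degree at most
$\Delta\le n/D$, their bound is $\Omega(D\Delta\log(n/\Delta))$.

\noindent
We derive both bounds by repeating one step, which splits the last level of a
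network in two according to a classical parity count. The proof uses no
external theorem, and it gives the first bound in the explicit form
$\lfloor n/(2D)\rfloor\log_2(D!)$.
\end{abstract}

\section{Introduction}

\subsection{Wireless networks}

A {\em radio network} is a directed graph whose nodes, labelled by
$[n]=\{1,\ldots,n\}$, work in synchronous {\em time-slots}. A listening node
gets a message when exactly one of its in-neighbors transmits. Otherwise it
gets nothing. In a {\em broadcast}, the message of a source node has to reach
every node reachable from the source. The network is {\em unknown} if the
protocol may not depend on its edges.

The {\em maximum eccentricity} $D$ is the largest finite distance from one node
to another, and $\Delta$ is an upper bound on the in-degrees. Logarithms are
to base 2.

\subsection{Previous results}

\noindent{\bf Broadcast.}
Lower bounds of order $D\log n$ are due to Bruschi and Del Pinto \cite{BD97}
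and to Chlebus {\em et al} \cite{CGGPR00}. The main theorem of Clementi, Monti
and Silvestri \cite[Theorem 4.1]{CMS01} is the following. For every
deterministic protocol and every $D\le n/6$, some directed $n$-node network of
maximum eccentricity $D$ requires $\Omega(n\log D)$ time-slots, even if the
nodes know $n$. Their Theorem 4.2 is the variant for bounded in-degree.

Their proof has two parts. The first is an $\Omega(k\log(n/k))$ lower bound on
the size of {\em $(n,k)$-selective families}. It starts from a
forbidden-intersection theorem quoted from Frankl and F\"uredi, bounds the
stability number and the chromatic number of an auxiliary graph, and covers
that graph by bipartite graphs. The second part reduces broadcast to selective
families by building a layered network.

\medskip
\noindent{\bf Selective families.}
As De Bonis \cite{DB16} records, the bound of the first part was also obtained,
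in other terminology, by Cohen \cite{Co90} and by Cs\H{u}r\"os and Ruszink\'o
\cite{CR05}. It has an elementary proof by sums modulo 2, which is Hamming's
sphere-packing argument \cite{H50}. We recall this use of parity from the
literature on locally thin families (see \cite{AFK00,CR05}), and we claim no
novelty for it.

\subsection{Our results}

We prove both broadcast bounds from scratch, with the following constants and
ranges.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
 & \cite{CMS01} & This paper\\
\hline\hline
Any in-degree & $\Omega(n\log D)$
 & $\lfloor n/(2D)\rfloor\log(D!)\ge\frac n8\log D$\\
 & for $D\le n/6$ & for $D\le n/2$\\
\hline
In-degree at most $\Delta\le n/D$ & $\Omega(D\Delta\log(n/\Delta))$
 & $\frac16D\Delta\log(n/\Delta)$\\
\hline
\end{tabular}
\end{center}

\noindent
The first bound is $(\frac12-o(1))\,n\log D$ when $D$ and $n/D$ both tend to
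infinity.

Compared with \cite{CMS01}, the main saving is that the intersection theorem
and all the graph coloring are replaced by the pigeonhole principle. The
shortest proof that we know how to assemble from earlier work inserts the
parity bound into the reduction of \cite{CMS01}. Compared with that proof, the
saving is smaller and lies in the reduction. We keep its layered networks and
its observation that a node is unaffected by later levels. We do without
selective families, the timetable fixed in advance for all levels, the
induction over partly built networks, and the modified construction for
bounded in-degree. One lemma, which compares two networks, takes their place.

\subsection{Organization of the paper}

Section \ref{sec:overview} describes the idea. Sections \ref{sec:comb} and
\ref{sec:broadcast} contain the whole proof. Section \ref{sec:concl} discusses
its limits.

\section{The adopted technique: an overview}\label{sec:overview}

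\begin{defi}
Let $L_0=\{s\},L_1,\ldots,L_d$, with $d\ge1$, be a partition of $[n]$ into
nonempty {\em levels}. The {\em layered network} $G=(L_0,\ldots,L_d)$ has
source $s$, and its edges are all the pairs $(u,v)$ with $u\in L_{j-1}$ and
$v\in L_j$, for $1\le j\le d$. For a nonempty proper subset $Z$ of $L_d$, the
{\em split} of $G$ at $Z$ is the layered network
\[ G_Z=(L_0,\ldots,L_{d-1},\,Z,\,L_d\setminus Z). \]
\end{defi}

The nodes of $Z$ cannot notice the split, so we may watch the protocol run on
$G$ and choose $Z$ afterwards. We choose a small $Z$ that, for a long time
after the message arrives, has an {\em even} number of transmitters in every
time-slot. That number is never 1, so the new last level hears nothing during
this time. The hard network is obtained from a star by $D-1$ such splits.

\section{Combinatorial results}\label{sec:comb}

For integers $1\le q\le m$, we use the standard inequality
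\begin{equation}\label{eq:binom}
\binom mq=\prod_{j=0}^{q-1}\frac{m-j}{q-j}\ \ge\ \left(\frac mq\right)^q .
\end{equation}
The next lemma is the sphere-packing count mentioned above.

\begin{lem}\label{lem:parity}
Let $F_1,\ldots,F_\ell$ be subsets of an $m$-set $R$. If $2^\ell<\binom mq$,
then there is a nonempty $Z\subseteq R$ with $|Z|\le2q$ such that every
$|Z\cap F_j|$ is even.
\end{lem}

\proof
Give each $q$-subset $A$ of $R$ the $\ell$ bits $|A\cap F_j|\bmod 2$. There are
more subsets than bit strings, so two distinct subsets $A$ and $B$ get the same
string. Their symmetric difference $Z$ is nonempty, has at most $2q$ elements,
and satisfies $|Z\cap F_j|\equiv|A\cap F_j|+|B\cap F_j|\equiv0\pmod 2$.
\eproof

The lemma also gives Theorem 3.3 of \cite{CMS01}, which we shall not need. A
family $\cal F$ of subsets of $[n]$ is {\em $(n,k)$-selective} if each nonempty
subset of $[n]$ of size at most $k$ meets some member of $\cal F$ in exactly
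one element. For $2\le k\le n$, taking $q=\lfloor k/2\rfloor$ shows that such a
family has $|{\cal F}|\ge\log\binom nq\ge\frac k3\log\frac{2n}k$.

\section{Broadcast operations}\label{sec:broadcast}

We use the model of \cite{BGI92,CMS01}.

\begin{defi}
A {\em deterministic broadcast (DB) protocol} tells each node, in each
time-slot $0,1,2,\ldots$, whether to transmit (and what), to listen, or to be
inactive. The choice is a function of the node's label, the number of the
time-slot, and the messages that the node has received so far. The source
transmits the source message in time-slot $0$. Any other node can pass that
message on only after the time-slot in which it first receives it.
\end{defi}

Messages may have any size, and a node may transmit other messages before it
gets the source message. The protocol may depend on $n$, $D$ and $\Delta$: we
fix these values and run the same protocol $P$ on every network below. In any
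situation for which $P$ specifies no action, we take the node to be inactive.

\subsection{The cost of one split}

For a layered network $G$, let $\tau(G)$ be the first time-slot in which, under
$P$, some node of the last level receives the source message. Set
$\tau(G)=\infty$ if this never happens. Broadcast on $G$ is not completed
before time-slot $\tau(G)$.

\begin{lem}\label{lem:split}
Let $q\ge1$, and let $G$ be a layered network whose last level $R$ has $m>2q$
nodes. Then there is a nonempty $Z\subset R$ with $|Z|\le2q$ such that
\[ \tau(G_Z)\ \ge\ \tau(G)+\log\binom mq . \]
\end{lem}

\proof
For any $Z$, the nodes of $Z$ and of the earlier levels have the same
in-neighbors in $G_Z$ as in $G$, and all these in-neighbors lie in the earlier
levels. By induction on time, these nodes receive and transmit exactly the same
messages in both networks. In particular, if $\tau(G)=\infty$, any singleton
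$Z$ will do.

Otherwise, let $t=\tau(G)$ and let $\ell\ge0$ be the largest integer with
$2^\ell<\binom mq$. For $1\le j\le\ell$, let $F_j$ be the set of nodes of $R$
that transmit in time-slot $t+j$ when $P$ runs on $G$. Take $Z$ from
Lemma~\ref{lem:parity}.

In $G_Z$, every node of the last level has $Z$ as its set of in-neighbors. Up
to and including time-slot $t$, no node of $Z$ can send the source message. In
each of the time-slots $t+1,\ldots,t+\ell$, an even number of nodes of $Z$
transmit, so the last level receives nothing. Hence
$\tau(G_Z)\ge t+\ell+1\ge t+\log\binom mq$.
\eproof

\subsection{The lower bounds}

\begin{thm}\label{thm:degree}
Let $D,\Delta\ge2$ and $n\ge D\Delta$ be integers. For every DB protocol $P$,
there is a directed $n$-node network of maximum eccentricity $D$ and in-degree
at most $\Delta$ on which $P$ needs at least
\begin{equation}\label{eq:main}
\left\lfloor\frac\Delta2\right\rfloor
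\left(\log(D!)+(D-1)\log\frac n{D\Delta}\right)
\ \ge\ \frac{D\Delta}6\log\frac n\Delta
\end{equation}
time-slots to complete broadcast. The nodes may know $n$, $D$ and $\Delta$.
\end{thm}

\proof
Let $q=\lfloor\Delta/2\rfloor$. Start from the star
$(\{s\},[n]\setminus\{s\})$ and apply Lemma~\ref{lem:split} once for each
$i=D,D-1,\ldots,2$. A split shrinks the last level by at most
$2q\le\Delta\le n/D$ nodes. So, just before step $i$, its size $m$ satisfies
\[ m\ \ge\ n-1-(D-i)\frac nD\ =\ \frac{in}D-1\ >\ \frac{in}{2D}\ \ge\ 2q , \]
where we used $i\ge2$ and $n/D\ge2$. Thus the lemma applies, and by
(\ref{eq:binom}) step $i$ increases $\tau$ by at least
\[ q\log\frac mq\ \ge\ q\left(\log i+\log\frac n{D\Delta}\right). \]
Summing over $i$ gives the left side of (\ref{eq:main}). The final network has
$D+1$ levels, and all but the last have at most $\Delta$ nodes. It therefore
has maximum eccentricity $D$ and in-degree at most $\Delta$.

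The inequality in (\ref{eq:main}) follows from $q\ge\Delta/3$, $D-1\ge D/2$ and
$(D!)^2=\prod_{i=1}^D i(D+1-i)\ge D^D$.
\eproof

The main theorem of \cite{CMS01} is a special case.

\begin{thm}\label{thm:main}
Let $1\le D\le n/2$. For every DB protocol $P$, there is a directed $n$-node
network of maximum eccentricity $D$ on which $P$ needs at least
\[ \left\lfloor\frac n{2D}\right\rfloor\log(D!)\ \ge\ \frac n8\log D \]
time-slots to complete broadcast. The nodes may know $n$ and $D$.
\end{thm}

\proof
For $D=1$ the bound is $0$. For $D\ge2$, apply Theorem~\ref{thm:degree} with
$\Delta=2\lfloor n/(2D)\rfloor$ and drop the nonnegative term
$(D-1)\log\frac n{D\Delta}$. Finally, $\lfloor n/(2D)\rfloor\ge n/(4D)$ and
$\log(D!)\ge\frac D2\log D$.
\eproof

The conditions $D,\Delta\ge2$ in Theorem~\ref{thm:degree} are left implicit in
\cite{CMS01}, but they are necessary. One time-slot suffices if $D=1$, and
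immediate forwarding takes $D$ time-slots if $\Delta=1$.

The bounds also hold if the nodes know the {\em exact} maximum in-degree. In
the final network $(L_0,\ldots,L_D)$, choose $w\in L_D$ and add edges to $w$
from $\Delta-|L_{D-1}|$ other nodes of $L_D$. There are enough of them, because
$|L_{D-1}|+|L_D|\ge2n/D-1\ge\Delta+1$. The maximum in-degree is now $\Delta$,
and the maximum eccentricity is still $D$. Since $w$ has no outgoing edges, no
other node is affected.

\section{Conclusions and open problems}\label{sec:concl}

Both lower bounds follow from one fact: taking at most $2q$ of the $m$ nodes of
the last level to form a new level delays the broadcast by $\log\binom mq$
time-slots. Layered networks cannot give a bound of larger order than
$n\log D$, because Kowalski and Pelc \cite{KP03} broadcast on them in
$O(n\log D)$ time-slots. We do not know the best leading constant.

Like Theorems 4.1 and 4.2 of \cite{CMS01}, our theorems concern directed
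networks. The introduction of \cite{CMS01} also asserts the $\Omega(n\log D)$
bound for non-spontaneous protocols on symmetric networks, but the proof given
there does not cover that case, and we do not claim it. With symmetric edges,
earlier levels can notice a split, so the proof of Lemma~\ref{lem:split} does
not apply. For that model, Kowalski and Pelc \cite{KP05} prove a lower bound of
$\Omega(n\log n/\log(n/D))$.

\end{document}
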